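\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\CC{\mathbb C}\def\EE{\mathbb E}\def\HH{\mathbb H}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\PSL{\operatorname{PSL}}
\def\GaG{\Gamma\backslash G}\def\GaH{\Gamma\backslash\HH}
\def\hf{\tfrac12}\def\ve{\varepsilon}\def\fm{\mathfrak m}\def\fa{\mathfrak a}
\def\cA{\mathcal A}\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cN{\mathcal N}
\def\cP{\mathcal P}\def\cT{\mathcal T}\def\cY{\mathcal Y}

\begin{document}
\title[The mean square of triple products of Eisenstein series]{The optimal mean square bound for renormalized triple products of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

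\begin{abstract}
We prove an asymptotic formula for the spectral mean square of a product of two Eisenstein series on an arbitrary finite-area hyperbolic surface with cusps. It replaces Edwards' bound $T^{4+\epsilon}$ for renormalized triple products by $\log^3T$. We show, unconditionally, that this order and its leading constant are attained.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Gamma$ be a lattice in $G=\PSL(2,\RR)$ with cusps $\eta_1,\dots,\eta_\kappa$, $\kappa\ge1$, and let $\mu_\Gamma$ be the area of $\GaH$ for $d\mu=y^{-2}dx\,dy$. Choose $h_k\in G$ taking $\eta_k$ to $\infty$ and conjugating its stabilizer to the integer translations. In the coordinate $x_k+iy_k=h_kz$, the Eisenstein series attached to $\eta_j$ is
\[
E_j(z,s)=\delta_{j,k}y_k^s+\varphi_{j,k}(s)y_k^{1-s}+\sum_{m\ne0}\psi^{(j)}_{m,k}(s)\sqrt{y_k}\,K_{s-\frac12}(2\pi|m|y_k)e(mx_k).
\]
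For $E=E_{k_0}(\cdot,s_0)$ with $\Re s_0\ge\frac12$, the Rankin--Selberg series
\[
L_k(|E|^2,s)=\sum_{m\neq0}|\psi_{m,k}^{(k_0)}(s_0)|^2|m|^{-s}
\]
converges for $\Re s>2\Re s_0$ and continues meromorphically to $\CC$. When $\Re s_0=\frac12$, Edwards \cite{Ed} proved that its second moment on the critical line up to height $T$ is $O(T^{6+\epsilon})$. We obtain the following.

\begin{thm}\label{thm1}
Let $s_0=\frac12+it_0$. Then $\int_0^T|L_k(|E|^2,\frac12+it)|^2dt\ll_{\Gamma,t_0}T^2\log^2T$ for $T\ge2$. If $t_0\ne0$, then more precisely
\[
\sum_{k=1}^\kappa\int_0^T|L_k(|E|^2,\hf+it)|^2dt\le\Big(\frac{128\big(1+|\varphi_{k_0,k_0}(s_0)|^2\big)\cosh^2\pi t_0}{\pi^2\mu_\Gamma}+o(1)\Big)T^2\log^2T.
\]
\end{thm}

No better estimate holds for all lattices. For $\ell>0$ consider the quadrilateral
\begin{equation}\label{quad}
\{z\in\HH:\ 0\le\Re z\le\cosh\ell,\ |z|\ge1,\ |z-\cosh\ell|\ge\sinh\ell\},
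\end{equation}
which has one ideal vertex and three right angles. Let $\Gamma_\ell$ be the orientation-preserving subgroup of its reflection group. This lattice has one cusp and covolume $\pi$.

\begin{thm}\label{thm2}
For all but countably many $\ell$, the lattice $\Gamma_\ell$ satisfies
\[
\int_0^T|L_1(|E|^2,\hf+it)|^2dt\sim\frac{256\cosh^2\pi t_0}{\pi^3}\,T^2\log^2T
\]
for every $s_0=\frac12+it_0$ with $t_0\neq0$.
\end{thm}

\begin{cor}\label{cor}
Let $\Gamma$ be arbitrary and $s_0=\frac12+it_0$, $t_0\ne0$. For $M\ge2$,
\[
\sum_{0<|m|\le M}|\psi_{m,k}^{(k_0)}(s_0)|^2=\sum_{\Re\zeta>1/2}\operatorname*{Res}_{s=\zeta}\Big(L_k(|E|^2,s)\frac{M^s}s\Big)+O_{\Gamma,t_0}(M^{2/3}\log M).
\]
\end{cor}

\begin{remark}
The main result of \cite{Ed}, Theorem 8 there, states that
\begin{equation}\label{edw}
\int_0^T\Big|R.N.\int_{\GaH}E_j(z,r)E_k(z,s)\overline{E_l(z,\hf+it)}\,d\mu(z)\Big|^2e^{\pi t}\,dt
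\end{equation}
is $O(T^{4+\epsilon})$ for $r,s\in\frac12+i\RR$. Here $R.N.$ is Zagier's renormalization \cite{Za}. We know of no later improvement for general lattices. Our main result, Theorem \ref{main}, shows that \eqref{edw} is $O(\log^3T)$. For the lattices of Theorem \ref{thm2} and $r,s\ne\frac12$, it equals $c\log^3T+O(\log^2T)$ with an explicit $c>0$. Theorem \ref{main} also gives the optimal bound throughout $\Re r,\Re s\ge\frac12$.
\end{remark}

\begin{remark}
The error term of Corollary \ref{cor} was $O(M^{6/7+\epsilon})$ in \cite{Ed}, where it is reported that unpublished work of Str\"ombergsson suggests the exponent $\frac34$. The exponent $\frac23$ is left open in \cite{Ed}. For cusp forms it is due to Good \cite{Go81} in the holomorphic case, and to Bernstein and Reznikov \cite{BR99}, following Sarnak \cite{Sa}, in the Maass case. We do not claim that $\frac23$ is optimal.
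\end{remark}

\begin{remark}
For $\PSL(2,\ZZ)$, the function $L_1(|E|^2,s)$ is a constant multiple of $\zeta(s)^2\zeta(s+2it_0)\zeta(s-2it_0)/\zeta(2s)$, and the Lindel\"of hypothesis predicts a second moment of size $T^{1+\epsilon}$. By Theorem \ref{thm2}, the analogous hypothesis for general lattices is false: for those groups $L_1(|E|^2,\frac12+it)=\Omega(t^{1/2}\log t)$.
\end{remark}

\begin{remark}
We compute the norm of a product of two automorphic forms in two ways and compare with model trilinear functionals. This idea is due to Bernstein and Reznikov \cite{BR04,BR10}. It was developed for arithmetic groups in \cite{MV,BJN}, and for holomorphic forms on compact surfaces in \cite{ABK}. We remove the growth of the product by a differential operator, as in \cite{KR}. For suitable test vectors its norm then reduces to a count of double cosets.
\end{remark}

\begin{remark}
For Theorem \ref{thm2} we must know that cusp forms contribute nothing. Their generic absence is predicted by the work of Phillips and Sarnak \cite{PS}; see \cite{Wo94} for results under a multiplicity hypothesis. We deduce the case that we need from the theorem of Hillairet and Judge \cite{HJ} on hyperbolic triangles. That theorem does not itself apply to any lattice. The deduction is a quasi-analytic continuation, from an angle $\alpha$ to a side of length $\ell=\alpha/i$.
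\end{remark}

\section{Renormalization}
\subsection{Preliminaries}
Let $\Lambda_l=(0,1)h_l\Gamma\subset\RR^2/\pm1$. Distinct vectors $p,q\in\bigcup_l\Lambda_l$ satisfy $|\det(p,q)|\ge1$. The invariant height $\cY(g)=\max_p|pg|^{-2}$ exceeds $Y$ on a subset of $\GaG$ of measure $O(1/Y)$.

The group $\Gamma$ acts freely on the pairs of distinct vectors in $\Lambda_l\times\Lambda_m$. Let $\mathcal C_{l,m}$ be the multiset of the numbers $c=|\det(p,q)|$, one for each orbit. Then \cite[Chapter 3]{Iw}
\[
Z_{l,m}(s):=\sum_{c\in\mathcal C_{l,m}}c^{-2s}=\frac{\Gamma(s)\varphi_{l,m}(s)}{\sqrt\pi\,\Gamma(s-\frac12)}\qquad(\Re s>1).
\]
By \cite[Theorem 4]{Go83}, there is $\delta=\delta(\Gamma)>0$ with
\begin{equation}\label{count}
\#\{c\in\mathcal C_{l,m}:c\le X\}=\frac{X^2}{\pi\mu_\Gamma}+O(X^{2-\delta}).
\end{equation}

We normalize Haar measure on $G$ so that it projects to $\mu$. If $g$ has bottom row $p=p_2(x,1)$, $p_2>0$, and top row proportional to $(1,y)$, then
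\begin{equation}\label{haar}
dg=\frac2\pi\,dn\,dp=\frac2\pi\,\frac{dx\,dy}{(1-xy)^2}\,\frac{dp_2}{p_2}.
\end{equation}
Here $dn$ is Lebesgue measure on the upper unipotent group, acting on the left.

\subsection{Renormalized triple products}
Fix $j,k$, and fix $r,s$ that are not poles of the Eisenstein series, with
\[
\sigma:=\Re r\ \ge\ \sigma':=\Re s\ \ge\ \hf .
\]
Implied constants may depend on $\Gamma,r,s$. Put $F=E_j(\cdot,r)E_k(\cdot,s)$. In each cusp, $F$ is a rapidly decreasing function plus a combination of the powers $y^\alpha$, where
\begin{equation}\label{exps}
\alpha\in\{r+s,\ r+1-s,\ 1-r+s,\ 2-r-s\}.
\end{equation}
The renormalized integral of such a function is the constant term, as $B\to\infty$, of its integral over $\{\cY\le B\}$. Let $\{\phi_n\}$ be an orthonormal basis of Maass cusp forms, with eigenvalues $\frac14+t_n^2$, and set
\[
I_l(t)=R.N.\int_{\GaH}F\,\overline{E_l(\cdot,\hf+it)}\,d\mu,\qquad I(\phi_n)=\int_{\GaH}F\,\overline{\phi_n}\,d\mu .
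\]
Let $T_0=1+|\Im r|+|\Im s|$. On $[T_0,\infty)$ define the measure $\fm=\fm_{\rm cont}+\fm_{\rm cusp}$ by
\[
\fm_{\rm cont}=\sum_{l=1}^\kappa|I_l(t)|^2e^{\pi t}dt,\qquad \fm_{\rm cusp}=2\pi\sum_n|I(\phi_n)|^2e^{\pi t_n}\delta_{t_n}.
\]

For Eisenstein series $f,f'$ on the critical line, let $[f,f']$ be the sum, over all cusps, of the coefficient of $y$ in the product of the constant terms of $f$ and $\overline{f'}$. Put
\[
Q=[E_j(r),E_j(r)]\,[E_k(s),E_k(s)]+\big|[E_j(r),E_k(s)]\big|^2 .
\]
If $r,s\ne\frac12$, unitarity of the scattering matrix gives $Q=4(1+\delta_{j,k})$ for $s=r$, $Q=4(1+|\varphi_{j,k}(r)|^2)$ for $s=1-r$, and $Q=4$ otherwise. Define $\mathsf e$ and $\mathsf C$ by the following table.
\[
\begin{array}{llll}
\text{(i)}&\sigma=\sigma'=\frac12:&\mathsf e=2,&\mathsf C=32\pi^2Q\,\mu_\Gamma^{-1}|\Gamma(r)\Gamma(s)|^{-2};\\[3pt]
\text{(ii)}&\sigma=\sigma'>\frac12:&\mathsf e=1,&\mathsf C=2^{7-4\sigma}\pi^3(1+\delta_{j,k}\delta_{r,s})Z_{j,k}(2\sigma)|\Gamma(r)\Gamma(s)|^{-2};\\[3pt]
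\text{(iii)}&\sigma>\sigma':&\mathsf e=0,&\mathsf C=2^{3-4\sigma}\pi^{3-2\sigma}L_j(|E_k(\cdot,s)|^2,2\sigma)|\Gamma(r)|^{-2}.
\end{array}
\]
In all three cases $\mathsf C>0$ if $r,s\neq\frac12$. Our main result is the following.

\begin{thm}\label{main}
For every $\Gamma$ and every fixed $b>1$,
\[
\fm([T,bT])=(\mathsf C+o(1))\int_T^{bT}t^{4\sigma-3}(\log t)^{\mathsf e}\,dt\qquad(T\to\infty).
\]
In case {\rm(i)} one also has
\[
\fm([T_0,T])=\tfrac13\mathsf C\log^3T+O(\log^2T).
\]
The right-hand sides are therefore upper bounds for $\fm_{\rm cont}$. If $\Gamma=\Gamma_\ell$, and $\ell$ lies outside a countable set independent of $r$ and $s$, then $\fm_{\rm cont}=\fm$.
\end{thm}

\section{The Rankin--Selberg transform}
\subsection{Removing the growth in the cusps}
Let $a_l(y)$ be the zeroth Fourier coefficient of $F$ at $\eta_l$, with the powers \eqref{exps} removed, and let $R_l(F,w)=\int_0^\infty a_l(y)y^{w-2}dy$ for large $\Re w$. By \cite[Corollary 10]{Ed}, this continues meromorphically. It equals $R.N.\int FE_l(\cdot,w)\,d\mu$ away from the points $\alpha$, $1-\alpha$ and the poles of $E_l$. The same applies to $\Delta^nF$, and integration by parts gives $R_l(-\Delta F,w)=w(1-w)R_l(F,w)$.

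Let $P(\lambda)=\prod_\alpha(\lambda-\alpha(1-\alpha))$, with one factor for each of the four numbers \eqref{exps}. Then $P(-\Delta)F$ decreases rapidly in the cusps. For $t\ge T_0$ we have $P(\frac14+t^2)\neq0$ and
\begin{equation}\label{PF}
\int_{\GaH}P(-\Delta)F\cdot\overline{E_l(\cdot,\hf+it)}\,d\mu=P(\tfrac14+t^2)I_l(t).
\end{equation}
The analogous identity for cusp forms is immediate.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2} assuming Theorem \ref{main}}
Take $j=k=k_0$, $r=s_0$ and $s=1-s_0$, so that $F=|E|^2$. By \cite[Proposition 11]{Ed}, $R_l(F,w)=\mathcal G(w)L_l(|E|^2,w)$, where
\[
\mathcal G(w)=\frac{\Gamma(\frac w2+it_0)\Gamma(\frac w2-it_0)\Gamma(\frac w2)^2}{8\pi^w\Gamma(w)},\qquad|\mathcal G(\hf+it)|^2\sim\frac{\pi^2}{2t^2}e^{-\pi t},
\]
and $L_l$ has no poles on the critical line. Hence
\[
\sum_l|L_l(|E|^2,\hf+it)|^2dt=(2\pi^{-2}+o(1))\,t^2d\fm_{\rm cont}(t).
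\]
Theorem \ref{main} gives $\int_{T_0}^Tt^2d\fm=(\frac12\mathsf C+o(1))T^2\log^2T$, with $\mathsf C=32Q\mu_\Gamma^{-1}\cosh^2\pi t_0$. For $\Gamma_\ell$ and $t_0\ne0$ we have $Q=8$ and $\mu_\Gamma=\pi$. Both theorems follow.\qed

\section{Representation theory and Eisenstein series}
\subsection{Principal series and the Eisenstein map}
Let $V_s$ be the space of smooth even functions on $\RR^2\setminus\{0\}$ that are homogeneous of degree $-2s$, with the action $(gv)(p)=v(pg)$. Its spherical vector is $e_s(p)=|p|^{-2s}$. Put $\mathsf X=p_2\partial_1$, $\mathsf Y=p_1\partial_2$ and $\mathsf H=p_1\partial_1-p_2\partial_2$. The Casimir element
\[
\Omega=-\tfrac14\mathsf H^2-\hf(\mathsf{XY}+\mathsf{YX})
\]
acts on $V_s$ by $s(1-s)$. For $\Re s=\frac12$ the invariant norm is $\|v\|^2=\frac1\pi\int_\RR|v(x,1)|^2dx$. Let $\cI_s:V_s\to V_{1-s}$ be the intertwining operator with $\cI_se_s=e_{1-s}$. The reflection $(\iota v)(p_1,p_2)=v(p_2,p_1)$ commutes with $\Omega$ and $\cI_s$.

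We use the following standard facts; see \cite[Section 4]{Ed} and \cite{BL}. The series $\EE_j(g,v)=\sum_{p\in\Lambda_j}v(pg)$ continues in $s$ to a continuous $G$-map $V_s\to C^\infty(\GaG)$ taking $e_s$ to $E_j(\cdot,s)$. If $p=(0,1)g$ and $|p|\le1$, then for every $N$
\begin{equation}\label{ct}
\EE_j(h_l^{-1}g,v)=\delta_{j,l}v(p)+\varphi_{j,l}(s)\cI_sv(p)+O(|p|^N).
\end{equation}
The implied constant is a continuous seminorm of $v$.

We say that $v\in V_s$ has \emph{type 1} and \emph{profile} $u$ if $v(p)=|p_2|^{-2s}u(p_1/p_2)$ with $u$ a Schwartz function. We then say that $\iota v$ has \emph{type 2} and profile $u$. Write $\hat u(a)=\int u(x)e^{iax}dx$, and let $\mathscr S_0=\{u:\hat u\in C_c^\infty(0,\infty)\}$. On profiles, $\cI_s$ is a multiple of convolution with $|x|^{2s-2}$. It acts on $\mathscr S_0$ as the Fourier multiplier
\begin{equation}\label{mult}
\frac{\Gamma(s)}{\Gamma(1-s)}\Big(\frac a2\Big)^{1-2s},
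\end{equation}
and so preserves $\mathscr S_0$.

\subsection{Tensor products and trilinear functionals}
On the completed tensor product $W=V_r\widehat\otimes V_s$ define
\[
M(v\otimes v')=\EE_j(\cdot,v)\EE_k(\cdot,v'),\qquad\Psi=M\circ P(\Omega).
\]
At each cusp, the product of the constant terms \eqref{ct} is a sum of four $G$-maps $W\to V_\alpha$, with $\alpha$ as in \eqref{exps}. All four vanish on $P(\Omega)W$. Thus $\Psi$ is a continuous $G$-map into the rapidly decreasing functions on $\GaG$, and $\Psi(e_r\otimes e_s)=P(-\Delta)F$.

Let $\varpi$ run through the $\phi_n$ and the $E_l(\cdot,\frac12+it)$ with spectral parameter $t\ge T_0$. Write $\nu=\frac12+it$, and let $I(\varpi)$ be the corresponding triple product. Let $d\varpi$ be counting measure on the cusp forms and $dt/2\pi$ on the Eisenstein series. Denote by $\Pi_\varpi$ the adjoint of the $G$-map $V_\nu\to C^\infty(\GaG)$ taking $e_\nu$ to $\varpi$. By the spectral decomposition of $L^2(\GaG)$, if $f$ is rapidly decreasing and $J\subset[T_0,\infty)$, then
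\[
\int_{t\in J}\|\Pi_\varpi f\|^2d\varpi
\]
is the squared norm of the spectral projection of $f$ for $\Omega$ onto $\{\frac14+t^2:t\in J\}$.

The group $G$ has two open orbits on $(\mathbb P^1)^3$. Let $\mathcal O_+$ be the one containing $((0,1),(1,0),(1,1))$, and $\mathcal O_-$ the other. Put
\[
\mathsf a=r+s+\nu-2,\qquad\mathsf b=r-s-\nu,\qquad\mathsf c=s-r-\nu .
\]
Define $\cT_\pm:W\to V_\nu$ by meromorphic continuation of
\[
\cT_\pm w(o)=\iint_{(p,q,o)\in\mathcal O_\pm}w(p,q)\,|\det(p,q)|^{\mathsf a}|\det(p,o)|^{\mathsf b}|\det(q,o)|^{\mathsf c}\,dx\,dy,
\]
where $p=(x,1)$ and $q=(1,y)$. Since $\iota$ exchanges the two orbits, $\cT_\pm\iota=\iota\cT_\mp$.

\begin{lem}\label{tri}
For $t\ge T_0$ there are numbers $c_\pm=c_\pm(\varpi)$ such that
\[
\Pi_\varpi\Psi=P(\tfrac14+t^2)(c_+\cT_++c_-\cT_-).
\]
As $t\to\infty$, they satisfy
\[
|c_++c_-|^2=\frac{|\Gamma(r)\Gamma(s)|^2}{2\pi^4}\Big(\frac t2\Big)^{4-2\sigma-2\sigma'}|I(\varpi)|^2e^{\pi t}\big(1+O(t^{-1})\big).
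\]
\end{lem}
\begin{proof}
The first part is Bruhat's argument; compare \cite{Lo}. A point of a non-open orbit is fixed by a split torus. This torus acts on the transverse jets of $V_r\widehat\otimes V_s\widehat\otimes V_{1-\nu}$ through characters with exponents in $\pm r\pm s\pm\nu+\ZZ$. None of these exponents is real, so no non-zero invariant functional is supported off $\mathcal O_+\cup\mathcal O_-$. At a pole of $\cT_\pm$, the leading Laurent coefficient would be such a functional. Hence the $\cT_\pm$ are regular. Each open orbit carries one invariant functional up to scalars, so they span all $G$-maps $W\to V_\nu$.

By symmetry, $\cT_\pm(e_r\otimes e_s)=\frac12\beta e_\nu$, where
\begin{align*}
\beta&=\int_0^\pi\!\!\int_0^\pi|\sin(\theta-\theta')|^{\mathsf a}(\sin\theta)^{\mathsf b}(\sin\theta')^{\mathsf c}\,d\theta\,d\theta'\\
&=\sqrt\pi\,\frac{\Gamma(\frac{\mathsf a+1}2)\Gamma(\frac{\mathsf b+1}2)\Gamma(\frac{\mathsf c+1}2)\Gamma(\frac{r+s-\nu}2)}{\Gamma(r)\Gamma(s)\Gamma(1-\nu)}.
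\end{align*}
This evaluation is from \cite{BR04}. By \eqref{PF}, $I(\varpi)=\frac12\beta(c_++c_-)$. Stirling's formula gives
\[
|\Gamma(r)\Gamma(s)\beta|^2=8\pi^4(t/2)^{2\sigma+2\sigma'-4}e^{-\pi t}(1+O(t^{-1})).\qedhere
\]
\end{proof}

\subsection{Correlations along the geodesic flow}
Let $a_T=\operatorname{diag}(T^{1/2},T^{-1/2})$. We call a function $F_1$ on $\GaG$ \emph{of type 1} if
\begin{equation}\label{type}
F_1(g)=\sum_l\sum_{p\in\Lambda_l}\phi_{1,l}(pg)+O_N(\cY(g)^{-N})\qquad\text{for all }N,
\end{equation}
where each $\phi_{1,l}$ is a finite sum of terms $\mathbf 1_{|p_2|\le1}|p_2|^{-2\alpha}U(p_1/p_2)$ with $U$ Schwartz. We call the numbers $\alpha$ the \emph{exponents} of $F_1$. Type 2 is defined by exchanging $p_1$ and $p_2$.

If $v,v'$ have the same type and profiles in $\mathscr S_0$, then $\EE_{j}(\cdot,v)\overline{\EE_{j'}(\cdot,v')}$ is a function of that type. To see this, take for $\phi_l$ the product of the two constant terms at $\eta_l$, multiplied by the cutoff. Then $\phi_l(p)\ll|p|^{-N}$ for $|p|\ge1$. At most one vector $pg$ is shorter than $1$, and \eqref{ct} applies to it. The others satisfy $\sum|pg|^{-N}\ll\cY(g)^{1-N/2}$, by the Fourier expansion of $E_l(\cdot,N/2)$.

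For $F_1,F_2$ of types 1 and 2, define
\begin{equation}\label{br}
\{F_1,F_2\}_T=\int_{\GaG}\Big(F_1(ga_T)F_2(ga_T^{-1})-\sum_l\sum_{p\in\Lambda_l}\phi_{1,l}(pga_T)\phi_{2,l}(pga_T^{-1})\Big)dg .
\end{equation}

\begin{lem}\label{corr}
Let $T\ge2$, and let $A\ge1$ bound the real parts of all exponents. Let $n_l(F_i)=\int U$ for the term of $\phi_{i,l}$ with exponent $A$, and $n_l(F_i)=0$ if there is no such term. The integral \eqref{br} converges absolutely. If $A=1$, then
\[
\{F_1,F_2\}_T=\frac{2\log^2T}{\pi^2\mu_\Gamma}\sum_{l,m}n_l(F_1)n_m(F_2)+O(\log T).
\]
If $A>1$, and $F_1,F_2$ share no non-real exponent of real part $A$, then
\[
\{F_1,F_2\}_T=\frac2\pi T^{2A-2}\log T\sum_{l,m}n_l(F_1)n_m(F_2)Z_{l,m}(A)+O(T^{2A-2}).
\]
\end{lem}
\begin{proof}
Insert \eqref{type} for both functions. The sums in \eqref{type} are $O(\cY^A)$, and $\cY(ga_T^{\mp1})\ge T^{-2}\cY(ga_T^{\pm1})$. The products involving a remainder therefore contribute
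\[
\ll\sum_{n\ge0}2^{n(A-1)}\min(1,T^22^{-n})^N,
\]
which is within the stated errors.

What is left is a sum over pairs of \emph{distinct} vectors in $\Lambda_l\times\Lambda_m$. Consider a term $(\alpha,U_1)$ of $\phi_{1,l}$ and a term $(\beta,U_2)$ of $\phi_{2,m}$. The orbit belonging to $c$ unfolds to the integral over $G$ of these terms, evaluated at $(0,1)ga_T$ and $(c,0)ga_T^{-1}$. In \eqref{haar} substitute $\xi=Tx$, $\eta=Ty$ and $\varrho=T^{-1/2}p_2$, and put $X=T|1-\xi\eta/T^2|$. Up to sign, the two vectors become $\varrho(\xi,1)$ and $\frac c{\varrho X}(1,\eta)$. The total contribution is thus
\[
\frac2\pi\iint U_1(\xi)U_2(\eta)S(X)\,d\xi\,d\eta,\qquad S(X)=X^{-2}\sum_{\substack{c\in\mathcal C_{l,m}\\c\le X}}\int_{c/X}^1\varrho^{-2\alpha}\Big(\frac c{\varrho X}\Big)^{-2\beta}\frac{d\varrho}\varrho .
\]
The function $S$ vanishes for $X<1$ and grows polynomially. So the range $|\xi\eta|>T$ is negligible, and elsewhere $X=T+O(1)$.

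Unless $\alpha=\beta$ and $\Re\alpha=A$, the inner integral is $O((X/c)^{2A})$, and by \eqref{count} the contribution is within the error. In the remaining case
\[
S(X)=X^{2\alpha-2}\sum_{c\le X}c^{-2\alpha}\log(X/c).
\]
By \eqref{count} and partial summation, the last sum is $(\pi\mu_\Gamma)^{-1}\log^2X+O(\log X)$ for $\alpha=1$. It is $O(\log X)$ for the other $\alpha\in1+i\RR$, and $Z_{l,m}(A)\log X+O(1)$ for $\alpha=A>1$.
\end{proof}

For fixed exponents, the constants in this proof are bounded bilinearly by Schwartz seminorms of the functions $U$ and by the constants in \eqref{type}.

\section{Test vectors}
Put $\cN=T^{4\sigma-2}(\log T)^{\mathsf e}$ and $d=\sigma-\sigma'$. For a Schwartz function $w$ on $\RR^2$, define $w_T\in W$ and $f^\pm(w)\in L^2(\GaG)$ by
\[
w_T((x,1),(1,y))=T^{r+s}w(Tx,Ty),\qquad f^\pm(w)=T^{-8}\Psi(w_T\pm\iota w_T).
\]
If $w=u_1\otimes u_2$, then $w_T=a_Tv_1\otimes a_T^{-1}v_2$, where $v_i$ has type $i$ and profile $u_i$. On $W$, the Casimir element is a constant plus $-\frac12\mathsf H\otimes\mathsf H-\mathsf X\otimes\mathsf Y-\mathsf Y\otimes\mathsf X$. Hence
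\begin{equation}\label{cas}
T^{-2}\Omega w_T=\big((-\partial_\xi\partial_\eta+T^{-2}D_1+T^{-4}D_2)w\big)_T,
\end{equation}
where $D_1,D_2$ are fixed differential operators with polynomial coefficients. The operator $-\partial_\xi\partial_\eta$ multiplies $\hat w(a,b)$ by $ab$.

Fix a non-zero real function $\omega\in C_c^\infty(0,\infty)$. Our test vector is $w^0=u_1\otimes u_2$, where
\[
\hat u_1(a)=a^{(r-s)/2}\omega(a),\qquad\hat u_2(b)=b^{(s-r)/2}\omega(b).
\]
Write $f^\pm=f^\pm(w^0)$ and $\mathsf K=2^{2\sigma+2\sigma'-6}\pi^{-6}|\Gamma(r)\Gamma(s)|^2$. Finally let
\begin{gather*}
H(\tau)=\int_0^\infty\omega(\tau/z)^2\omega(\tau z)^2\frac{dz}z,\\
\cH=\int_0^\infty\tau^{17+2d}H(\tau)\,d\tau=\frac12\iint(ab)^{8+d}\omega(a)^2\omega(b)^2\,da\,db .
\end{gather*}

\subsection{The geometric side}
\begin{prop}\label{geo}
We have $\|f^+\|^2=(\mathsf{KC}\cH+o(1))\cN$, and in case {\rm(i)} the error is $O(\log T)$. Moreover, there is $N$ such that, for $\hat w$ supported in a fixed compact subset of $(0,\infty)^2$,
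\begin{equation}\label{upper}
\|f^\pm(w)\|^2\ll\cN\,\|\hat w\|_{C^N}^2 .
\end{equation}
\end{prop}
\begin{proof}
First let $w=u_1\otimes u_2$ with arbitrary $u_i\in\mathscr S_0$. By \eqref{cas}, $T^{-8}P(\Omega)w_T=\tilde w_T$. Here $\tilde w$ is $\tilde u_1\otimes\tilde u_2$, with $\tilde u_i=u_i^{(4)}$, plus finitely many fixed pure tensors in $\mathscr S_0\otimes\mathscr S_0$ with coefficients $O(T^{-2})$.

Expand $|f^\pm(w)|^2=|M(\tilde w_T\pm\iota\tilde w_T)|^2$ as a finite sum of products $F_1(ga_T)F_2(ga_T^{-1})$. The terms subtracted in \eqref{br} all carry the same cutoff. At each $p$, their sum is this cutoff times the squared modulus of the product of constant terms applied to $\tilde w_T\pm\iota\tilde w_T$. This vanishes, because that vector lies in $P(\Omega)W$. Therefore $\|f^\pm(w)\|^2$ is exactly the sum of the corresponding $\{F_1,F_2\}_T$.

Lemma \ref{corr} with $A=2\sigma$ now gives \eqref{upper} for pure tensors. Note that in case (iii) the exponent $2\sigma$ never occurs in both factors. The general case of \eqref{upper} follows by writing $\hat w$ as a Fourier series multiplied by a product cutoff.

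Now take $w=w^0$, and let $\tilde v_i$ have type $i$ and profile $\tilde u_i$. Up to $O(T^{-2}\cN)$, the number $\|f^+\|^2$ equals
\begin{multline}\label{three}
\{|\EE_j(\tilde v_1)|^2,|\EE_k(\tilde v_2)|^2\}_T+\{|\EE_k(\iota\tilde v_2)|^2,|\EE_j(\iota\tilde v_1)|^2\}_T\\
+2\Re\big\{\EE_j(\tilde v_1)\overline{\EE_k(\iota\tilde v_2)},\ \EE_k(\tilde v_2)\overline{\EE_j(\iota\tilde v_1)}\big\}_T .
\end{multline}
If $d=0$, then $\|\tilde u_1\|_2^2\|\tilde u_2\|_2^2=\cH/2\pi^2$.

\emph{Case} (i). The multiplier \eqref{mult} is unitary. Hence $\sum_ln_l(|\EE_j(\tilde v_1)|^2)=[E_j(r),E_j(r)]\|\tilde u_1\|_2^2$, and likewise for the other squares. In the last term of \eqref{three}, the two sums $\sum_ln_l$ are complex conjugates. They vanish unless $s=r$ or $s=1-r$. If $s=r$, then $\tilde u_1=\tilde u_2$. If $s=1-r$, then $\cI_r\tilde u_1$ is a unimodular multiple of $\tilde u_2$. So these sums always have modulus $|[E_j(r),E_k(s)]|\,\|\tilde u_1\|_2\|\tilde u_2\|_2$. It follows that \eqref{three} equals
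\[
2\pi^{-4}\mu_\Gamma^{-1}Q\,\cH\log^2T+O(\log T),
\]
and $2\pi^{-4}\mu_\Gamma^{-1}Q=\mathsf{KC}$.

\emph{Case} (ii). In the last term of \eqref{three}, exponents of real part $2\sigma$ occur only if $j=k$. They are $r+\bar s$ and $s+\bar r$, and these agree only if $r=s$. So Lemma \ref{corr} gives the main term $2\pi^{-3}(1+\delta_{j,k}\delta_{r,s})Z_{j,k}(2\sigma)\cH\cN=\mathsf{KC}\cH\cN$.

\emph{Case} (iii). By Lemma \ref{corr} with $A$ slightly below $2\sigma$, everything is $o(\cN)$ except the terms of exponent $2\sigma$. There is one such term, at the cusp $\eta_j$, in each of the first two brackets of \eqref{three}. In the first bracket, replace $g$ by $ga_T$ and unfold this term using \eqref{haar}. The result is
\begin{equation}\label{unf}
\frac2\pi T^{4\sigma-2}\int_\RR|\tilde u_1(\xi)|^2\int_0^T\varrho^{1-4\sigma}F^*(\varrho\xi/T^2,\varrho)\,d\varrho\,d\xi .
\end{equation}
Here $F^*$ is the constant term of $|\EE_k(\tilde v_2)|^2$ at $\eta_j$, minus $\phi_{2,j}$.

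The function $F^*$ decreases rapidly as $p\to0$. It is $O(|p|^{2A-2})$ as $|p|\to\infty$, because $|\EE_k(\tilde v_2)|^2\ll\cY^A\le\sum_lE_l(\cdot,A)$. So dominated convergence applies to the double integral in \eqref{unf}.

By Poisson summation and continuation in $s$, the $m$th Fourier coefficient of $\EE_k(\tilde v_2)$ along the horocycle through $h_j^{-1}a_y$ is
\[
\frac{\Gamma(s)}{2\pi^s}|m|^{\frac12-s}\psi_{m,j}^{(k)}(s)\,y^{1-s}\,\hat{\tilde u}_2(2\pi|m|y)
\]
for $m<0$, and zero for $m\ge0$. The sum of the squared moduli of these coefficients is $F^*(0,y^{-1/2})$. Integrating term by term shows that \eqref{unf} equals
\[
\Big(2^{-3-2d}\pi^{-3-2\sigma}|\Gamma(s)|^2\,\cH\sum_{m<0}|\psi_{m,j}^{(k)}(s)|^2|m|^{-2\sigma}+o(1)\Big)\cN .
\]
The second bracket is the first one for the mirror image of $\Gamma$, and gives the sum over $m>0$. Together they give $(\mathsf{KC}\cH+o(1))\cN$.
\end{proof}

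\subsection{The spectral side}
\begin{lem}\label{loc}
Let $\chi\in C_c^\infty(0,\infty)$ satisfy $\chi(ab)=1$ on the support of $\hat w^0$. Then $\|f^+-\chi(\Omega/T^2)f^+\|\ll T^{-2}\cN^{1/2}$.
\end{lem}
\begin{proof}
Let $\hat w^\theta=e^{i\theta ab}\hat w^0$. By \eqref{cas} and \eqref{upper}, for some $N$,
\[
\|(\partial_\theta-iT^{-2}\Omega)f^+(w^\theta)\|\ll T^{-2}(1+|\theta|)^N\cN^{1/2}.
\]
Since $\Omega$ is self-adjoint, Duhamel's formula gives
\[
\|e^{i\theta\Omega/T^2}f^+-f^+(w^\theta)\|\ll T^{-2}(1+|\theta|)^{N+1}\cN^{1/2}.
\]
Integrate this against the Fourier transform of $\chi$.
\end{proof}

Let $w^\flat$ be $w^0$, smoothly cut off to $|\xi|,|\eta|\le T^{1/8}$. Every seminorm of $w^0_T-w^\flat_T$ is $O(T^{-N})$ for all $N$. The same therefore holds for $\|f^\pm-f^\pm(w^\flat)\|$. Put $\tau=t/T$, and define $\Phi_\tau\in V_\nu$ by
\[
\Phi_\tau(p)=|p_1p_2|^{-\nu}\omega(\tau p_1/p_2)\,\omega(\tau p_2/p_1).
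\]
Then $\iota\Phi_\tau=\Phi_\tau$ and $\|\Phi_\tau\|^2=H(\tau)/\pi$.

\begin{lem}\label{model}
For $\tau$ in a fixed compact subset of $(0,\infty)$ we have, in norm,
\[
T^{2-r-s}\cT_+w_T^\flat=\Phi_\tau+O(T^{-1/4}),\qquad T^{2-r-s}\cT_-w_T^\flat=O(T^{-1/4}).
\]
\end{lem}
\begin{proof}
We prove the estimates pointwise at $(z,1)$ for $|z|\le1$. The points $(1,z)$ are handled by exchanging the two variables. The value of $T^{2-r-s}\cT_\pm w_T^\flat$ at $(z,1)$ is
\[
\iint w^\flat(\xi,\eta)\,(1-\xi\eta/T^2)^{\mathsf a}\,(z-\xi/T)_\pm^{\mathsf b}\,(1-z\eta/T)^{\mathsf c}\,d\xi\,d\eta,
\]
where $x_\pm^{\mathsf b}$ is the usual homogeneous distribution. Let $\delta=1/(8+8d)$.

If $|z|\ge T^{-\delta}$, Taylor's formula shows that the kernel is $z_\pm^{\mathsf b}e^{i\tau(\xi/z+\eta z)}(1+O(T^{-1/2}))$. The integral is then $z_\pm^{\mathsf b}\hat w^0(\tau/z,\tau z)+O(T^{-1/4})$. This main term is $\Phi_\tau(z,1)$ for the upper sign and $0$ for the lower sign.

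If $|z|<T^{-\delta}$, then $\Phi_\tau(z,1)=0$ for large $T$. Integrate by parts $N$ times in $\xi$, raising the exponent of $(z-\xi/T)_\pm$ each time. The $n$th step costs a factor $T/|\mathsf b+n|\ll1$, and the derivatives of $(1-\xi\eta/T^2)^{\mathsf a}$ are bounded. The integral is therefore $O(T^{-\delta(N+\Re\mathsf b)})$, which is negligible.
\end{proof}

\subsection{Proof of the asymptotic formulas in Theorem \ref{main}}
By Lemmas \ref{tri} and \ref{model} and the relation $\cT_\pm\iota=\iota\cT_\mp$,
\begin{equation}\label{comp}
\Pi_\varpi f^\pm(w^\flat)=\tau^8T^{r+s-2}\Big((c_+\pm c_-)\Phi_\tau+O\big(T^{-1/4}(|c_+|+|c_-|)\big)\Big).
\end{equation}
Add the squared norms for the two signs, and integrate over an interval of $\tau$ on which $H$ is bounded below. Using \eqref{upper} and then rescaling $T$, we find for every compact $J\subset(0,\infty)$ that
\[
T^{2\sigma+2\sigma'-4}\int_{t/T\in J}(|c_+|^2+|c_-|^2)\,d\varpi\ll_J\cN .
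\]
In particular $\fm(TJ)\ll_J\cN$. This bound also controls the error in \eqref{comp}. By Lemma \ref{loc}, only a compact range of $\tau$ matters for $\|f^+\|$. Lemma \ref{tri} now gives
\[
\|f^+\|^2=\mathsf K\int\tau^{20-2\sigma-2\sigma'}H(\tau)\,d\fm(t)+O(T^{-1/4}\cN).
\]
Comparison with Proposition \ref{geo} yields
\begin{equation}\label{smooth}
\int(t/T)^{20-2\sigma-2\sigma'}H(t/T)\,d\fm(t)=(\mathsf C\cH+o(1))\,\cN .
\end{equation}

The measures $J\mapsto\fm(TJ)/\cN$ are locally uniformly bounded. By \eqref{smooth}, each of their vague limit points agrees with $\mathsf C\tau^{4\sigma-3}d\tau$ on the functions $\tau^{20-2\sigma-2\sigma'}H(\tau)$. The family of functions $H$ is invariant under dilation, and contains non-negative members with arbitrarily small support. So every limit point equals $\mathsf C\tau^{4\sigma-3}d\tau$. This proves the first formula.

In case (i) the error in \eqref{smooth} is $O(\log T)$. Integrate \eqref{smooth} against $dT/T$ up to $X$. Since $\fm(XJ)\ll_J\log^2X$, the left side becomes $\cH\,\fm([T_0,X])+O(\log^2X)$. This proves the second formula.\qed

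\section{The lattices $\Gamma_\ell$}
The reflection $z\mapsto-\bar z$ normalizes $\Gamma_\ell$ and fixes its Eisenstein series. Hence $I(\phi)=0$ for every odd cusp form $\phi$. An even cusp form is a square-integrable Neumann eigenfunction on \eqref{quad} whose zeroth Fourier coefficient vanishes in the cusp. We call such a function a \emph{Neumann cusp form}. The last assertion of Theorem \ref{main} thus follows from the next proposition.

\begin{prop}\label{nocusp}
The quadrilateral \eqref{quad} has a non-zero Neumann cusp form for at most countably many $\ell$.
\end{prop}

We shall deduce this from the following result.

\begin{thm}[Hillairet--Judge {\cite[Theorem 1.1]{HJ}}]\label{HJ}
For all but countably many $\alpha\in(0,\frac\pi2)$, the Neumann Laplacian on the triangle $\{0\le\Re z\le\cos\alpha,\ |z|\ge1\}$ has no non-constant square-integrable eigenfunction.
\end{thm}

The notation of this section is independent of that of Sections 2--5.

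\subsection{Triangles and quadrilaterals}\label{coords}
For $\ve=\alpha^2\ge0$, let $\cP_\ve$ be the triangle above. For $\ve=-\ell^2$, that is, $\alpha=i\ell$, let $\cP_\ve$ be the quadrilateral \eqref{quad}. Write $\zeta=X+iY$ with $0\le X\le1$.

The \emph{cusp} of $\cP_\ve$ has the coordinate $z=\zeta\cos\alpha$, with metric $Y^{-2}|d\zeta|^2$. For small $\ve$, the \emph{neck} of $\cP_\ve$ has the coordinate
\[
z=\frac{\sin(\alpha(\zeta-2)/2)}{\sin(\alpha\zeta/2)},\qquad\text{with metric}\quad q_\ve(Y)|d\zeta|^2,\quad q_\ve(Y)=\frac{\alpha^2}{\sinh^2\alpha Y}.
\]
These expressions are analytic in $\ve$. The neck ends at $Y=B_\ve$. For $\ve\ge0$ we have $B_\ve=\infty$, corresponding to the vertex $e^{i\alpha}$. For $\ve=-\ell^2$ we have $B_\ve=\pi/2\ell$, corresponding to the side of length $\ell$. For a large constant $A$, let $K_\ve$ be the compact set left after removing $\{Y>A\}$ from both the cusp and the neck.

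For small $\ve$ we identify $K_0$ with $K_\ve$ by a diffeomorphism that is the identity in the above coordinates near the two cuts, and for which the pulled-back metric is holomorphic in $\ve$. To construct it, use the coordinates near the cuts, and elsewhere use analytic families of isometries that match the nearby sides. Such isometries exist because the finite angles involved are right angles. Then average these maps with a fixed partition of unity in the Klein model, where the sides are straight. In the same way, quadrilaterals with nearby values of $\ell$ are identified analytically, respecting the cusp coordinate.

The next lemma is proved in Appendix \ref{AppA}. Convergence results of this kind go back to Wolpert \cite{Wo92} and Judge \cite{Ju}.

\begin{lem}\label{branch}
Suppose Proposition \ref{nocusp} is false. Then there is a continuous function $\lambda(\ell)$ on $(0,\infty)$ such that each $\cP_{-\ell^2}$ has a Neumann cusp form of eigenvalue $\lambda(\ell)$, and $\lambda(\ell)$ tends to a finite limit $\lambda_0$ as $\ell\to0$.
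\end{lem}

Assume from now on that we have such a function. Fix $A$ large, with $A^2\ge3(\lambda_0+1)$, and let $\lambda$ range over the complex disc $|\lambda-\lambda_0|\le1$.

\subsection{Reduction to a compact domain}
We replace the non-zero Fourier modes in the two ends by Dirichlet-to-Neumann conditions. For cusps this is a familiar device; see e.g.\ \cite{LS}.

\begin{lem}\label{ode}
Let $k\ge\pi$ and $A+1\le B\le\infty$, and let $W$ be a complex function on $[A,B)$ with $|W|\le1$. There is a unique $f\in H^1(A,B)$ with
\[
-f''+k^2f=Wf,\qquad f(A)=1,\qquad f'(B)=0\ \text{ if }B<\infty .
\]
The number $m_k=-f'(A)$ is holomorphic in $W$, and $m_k=k+O(1)$. If two sets of data $(W,B)$ with $B\ge L$ agree on $[A,L]$, their values of $m_k$ differ by $O(ke^{-2(L-A)})$.
\end{lem}
\begin{proof}
Write $f=f_0+h$, where $f_0$ is the solution for $W=0$. The equation for $h$ is coercive, which gives existence, uniqueness and holomorphy. Test it against $\psi^2\bar h$, where $\psi=\min(e^{Y-A},n)$. This gives
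\[
\|(\psi h)'\|^2+(k^2-2)\|\psi h\|^2\le\|\psi f_0\|\,\|\psi h\| .
\]
Hence $k^2\|\psi h\|$, $k\|\psi h'\|$ and, by the equation, $\|\psi h''\|$ are $O(1)$. Letting $n\to\infty$, we get $|h|+|h'|\ll e^{-(Y-A)}$. Thus $m_k=k+O(1)$ and $|f|+|f'|/k\ll e^{-(Y-A)}$. The difference of two values of $m_k$ is the Wronskian of the two solutions, which we evaluate at $Y=L$.
\end{proof}

For a large integer $L_0>A$, put
\[
\mathcal U=\{\alpha^2:\Re(1/\alpha)\ge L_0\}\cup[-L_0^{-2},0),
\]
and set $B_\ve=\infty$ on the first of these two disjoint sets. We claim that $|q_\ve|\le3/A^2$ on $[A,B_\ve)$ for $\ve\in\mathcal U$, and also on $[A,L]$ for complex $|\ve|\le L^{-2}$.

Indeed, if $|\alpha Y|\le\frac\pi2$, the product formula for $\sinh$ gives $|\sinh\alpha Y|\ge\frac2\pi|\alpha Y|$. If $|\alpha Y|\ge1$ and $\Re\alpha>0$, then $|\sinh\alpha Y|\ge Y\Re\alpha\ge\Re\alpha/|\alpha|$, so that $|q_\ve|\le(\Re(1/\alpha))^{-2}$. This proves the claim, and so Lemma \ref{ode} applies to $W=\lambda q_\ve$.

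Let $\mathscr H=H^1(K_0)$. For $u\in\mathscr H$, let $u_n^{\rm c}$ and $u_n^{\rm n}$ be the coefficients of its traces on the cusp cut and the neck cut, in the basis $1,\sqrt2\cos\pi nX$. For $\ve\in\mathcal U\cup\{0\}$ define the symmetric bilinear form
\[
\fa_\ve(\lambda)(u,v)=\int_{K_\ve}(\nabla u\cdot\nabla v-\lambda uv)\,d\mu+\sum_{n\ge1}\big(m^{\rm c}_{\pi n}u_n^{\rm c}v_n^{\rm c}+m^{\rm n}_{\pi n}u_n^{\rm n}v_n^{\rm n}\big).
\]
Here $m^{\rm c}$ comes from the data $(\lambda Y^{-2},\infty)$, and $m^{\rm n}$ from $(\lambda q_\ve,B_\ve)$. For $L\ge L_0$ and complex $|\ve|\le L^{-2}$, define $\fa_{\ve,L}(\lambda)$ in the same way, using the neck data $(\lambda q_\ve,L)$.

We regard these forms as operators $\mathscr H\to\mathscr H^*$. They are coercive up to a compact operator, hence Fredholm of index $0$. They are holomorphic in $\lambda$. The form $\fa_{\ve,L}$ is holomorphic in $\ve$, and $\fa_{\alpha^2}$ is holomorphic for $\Re(1/\alpha)>L_0$. By Lemma \ref{ode}, wherever both terms are defined,
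\begin{equation}\label{close}
\fa_\ve-\fa_{\ve,L}=O(e^{-L}),\qquad\fa_{\ve,L+1}-\fa_{\ve,L}=O(e^{-L}).
\end{equation}
As $L_0\to\infty$, all of these forms tend to $\fa_0(\lambda)$, uniformly in $\lambda$. This follows by comparison with a truncation at a fixed large height, which is continuous at $\ve=0$.

Define two further operators of index $0$ by
\begin{gather*}
\cA_\ve(\lambda):\mathscr H\oplus\CC\to\mathscr H^*\oplus\CC,\qquad(u,b)\mapsto\big(\fa_\ve(\lambda)(u,\cdot)-b\,(\cdot)_0^{\rm n},\ u_0^{\rm c}\big),\\
\fa_\ve^{\theta,\theta'}(\lambda)(u,v)=\fa_\ve(\lambda)(u,v)-\theta u_0^{\rm n}v_0^{\rm n}-\theta'u_0^{\rm c}v_0^{\rm c}\qquad(\theta,\theta'\in\RR).
\end{gather*}
By Green's formula, a Neumann cusp form on $\cP_{-\ell^2}$ gives a null vector $(u,b)\neq0$ of $\cA_{-\ell^2}(\lambda(\ell))$. Here $b$ is the derivative at $Y=A$ of its zeroth mode in the neck. Letting $\ell\to0$, we see that $\cA_0(\lambda_0)$ is not invertible.

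\begin{lem}\label{limit}
The $\lambda\ge0$ for which $\cA_0(\lambda)$ is not invertible are finite in number, and all exceed $\frac14$. In particular $\lambda_0>\frac14$.
\end{lem}
\begin{proof}
Extend a null vector $(u,b)$ to $\cP_0$. For the non-zero modes use Lemma \ref{ode}, and for the zeroth mode in the neck use the solution with Cauchy data $(u_0^{\rm n},b)$. The double of $\cP_0$ is $\Gamma_0(2)\backslash\HH$. We obtain a non-zero eigenfunction on this surface whose constant term vanishes at the cusp $0$. By Green's formula, its constant term at $\infty$ has zero Wronskian with that of every eigenfunction of moderate growth with the same eigenvalue.

Write $\lambda=s(1-s)$ with $\Re s\ge\frac12$. For $\lambda>0$ use $E^*(z,s)$ and $E^*(2z,s)$, where $E^*$ is the completed Eisenstein series of level one. Their constant terms are $c(y)$ and $c(2y)$, where
\[
c(y)=\xi(2s)y^s+\xi(2s-1)y^{1-s},\qquad\xi(w)=\pi^{-w/2}\Gamma(w/2)\zeta(w),
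\]
and $c(y)=\sqrt y(\log y+\text{const})$ at $s=\frac12$. These are linearly independent unless $s=\frac12+it$ with $t\ne0$ and $2^{2it}=1$. For $\lambda=0$ use $1$ and $\log|\eta(2z)/\eta(z)|$, where $\eta$ is Dedekind's function.

So, apart from those values of $t$, our eigenfunction is a cusp form for $\Gamma_0(2)$. The cuspidal spectrum of this group is discrete and lies in $(\frac14,\infty)$; see \cite{Hu}.
\end{proof}

\subsection{Quasi-analytic continuation}
The following is a variant of the uniqueness theorems of Watson and Nevanlinna for asymptotic series.

\begin{lem}\label{qa}
For integers $L\ge L_0$, let $R_L$ be holomorphic on $|\ve|\le L^{-2}$ and bounded uniformly in $L$. Let $R$ be a function on $\mathcal U$ such that $R(\alpha^2)$ is holomorphic for $\Re(1/\alpha)>L_0$. Suppose that $R_{L+1}-R_L$ and $R-R_L$ are $O(e^{-L})$ wherever defined. If $R$ vanishes on a sequence in $\mathcal U$ tending to $0$, then $R(\alpha^2)=0$ whenever $\Re(1/\alpha)>L_0$.
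\end{lem}
\begin{proof}
Write $R_L=\sum_ja_j(L)\ve^j$. Cauchy's estimates give
\[
a_j(L)\ll L^{2j},\qquad a_j(L+1)-a_j(L)\ll e^{-L}(L+1)^{2j},
\]
uniformly in $j$. So $a_j=\lim_La_j(L)$ exists, and $a_j(L)-a_j\ll_je^{-L/2}$.

Given a small $\ve\in\mathcal U$, let $L=\lfloor(2|\ve|)^{-1/2}\rfloor$. For $n<L$, the Taylor remainder of order $J$ of $R_{n+1}-R_n$ at $\ve$ is $O(e^{-n}(n+1)^{2J}|\ve|^J)$. Summing over $n$ gives
\[
R(\ve)=\sum_{j<J}a_j\ve^j+O_J(|\ve|^J)
\]
for every $J$. The zeros of $R$ therefore force all $a_j$ to vanish. For $j\le L/4$ it follows that
\[
a_j(L)\ll\sum_{n\ge1}e^{-L-n}(L+n)^{2j}\le e^{-L}L^{2j}\sum_{n\ge1}e^{-n/2}.
\]
Using $a_j(L)\ll L^{2j}$ for the other $j$, we get $R(\ve)\ll e^{-L}+2^{-L/4}$. Thus $z\mapsto R(z^{-2})$ is holomorphic and $O(e^{-c|z|})$ in a half-plane, for some $c>0$. Such a function vanishes identically \cite[\S5.8]{Ti}.
\end{proof}

\subsection{Proof of Proposition \ref{nocusp}}
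On a small ball around a Fredholm operator of index $0$ there is a bounded, Lipschitz, holomorphic function that vanishes exactly at the non-invertible operators, namely the determinant of a Schur complement. We call it a local determinant.

By Lemma \ref{limit}, a local determinant of $\cA_0(\lambda)$ has a zero of some finite order $N$ at $\lambda_0$. Let $\theta\in\{0,\dots,N\}$ and $\theta'\in\{0,1\}$. The operator $\fa_0^{\theta,\theta'}(\lambda)$ is invertible for non-real $\lambda$. Indeed, extend the non-zero modes of a null vector $u$ to the ends, test against $\bar u$, and take imaginary parts.

Choose a small disc $D$ around $\lambda_0$ such that these finitely many local determinants are defined near $\overline D$ and have no zero in $\overline D\setminus\{\lambda_0\}$. Then take $L_0$ large. By Rouch\'e's theorem, for $\ve\in\mathcal U$,
\begin{equation}\label{N}
\cA_\ve(\lambda)\text{ is non-invertible for at most $N$ values }\lambda\in D .
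\end{equation}

Let $d_0(\lambda)$ and $d_1(\lambda)$ be the local determinants of $\fa_\ve^{\theta,0}(\lambda)$ and $\fa_\ve^{\theta,1}(\lambda)$. Form their resultant
\[
R^\theta(\ve)=\prod_{\lambda\in D,\ d_0(\lambda)=0}d_1(\lambda),
\]
counting zeros with multiplicity. Define $R_L^\theta$ in the same way from $\fa_{\ve,L}$. The resultant is a fixed polynomial in the integrals $\oint_{\partial D}d_1^n\,d_0'/d_0$. It is therefore a bounded, Lipschitz, holomorphic function of the family of forms. By \eqref{close}, $R^\theta$ and $R^\theta_L$ satisfy the estimates required in Lemma \ref{qa}.

Next we find zeros of $R^\theta$. For $\ve=-\ell^2$, the zeroth mode of our cusp form in the neck is a multiple, possibly zero, of the solution of
\[
f''+\lambda(\ell)q_\ve f=0,\qquad f(B_\ve)=1,\quad f'(B_\ve)=0 .
\]
We have $q_\ve\ge Y^{-2}$ and $\lambda_0>\frac14$. By Sturm comparison, the number of zeros of $f$ on $[A,B_\ve]$ tends to infinity as $\ell\to0$. So the Pr\"ufer angle of $f$ at $A$, which is continuous in $\ell$, is unbounded. Hence $f'(A)=\theta f(A)$ along a sequence $\ell\to0$. For these $\ell$, the cusp form is a null vector of both $\fa_\ve^{\theta,0}(\lambda(\ell))$ and $\fa_\ve^{\theta,1}(\lambda(\ell))$, and so $R^\theta(-\ell^2)=0$.

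By Lemma \ref{qa}, $R^\theta(\alpha^2)=0$ for all $0<\alpha<1/L_0$. Fix such an $\alpha$ and put $\ve=\alpha^2$. For each $\theta$ there are $\lambda_\theta\in D$ and non-zero null vectors $u$ of $\fa_\ve^{\theta,0}(\lambda_\theta)$ and $v$ of $\fa_\ve^{\theta,1}(\lambda_\theta)$. Symmetry of the form gives $u_0^{\rm c}v_0^{\rm c}=0$. So one of these two vectors, which we call $u_\theta$, satisfies
\[
\cA_\ve(\lambda_\theta)\big(u_\theta,\ \theta(u_\theta)_0^{\rm n}\big)=0 .
\]
By \eqref{N}, there are $\theta_1\ne\theta_2$ with $\lambda_{\theta_1}=\lambda_{\theta_2}=:\lambda$. Symmetry now gives $(\theta_1-\theta_2)(u_{\theta_1})_0^{\rm n}(u_{\theta_2})_0^{\rm n}=0$. We have thus found $u\ne0$ with
\[
\fa_\ve(\lambda)(u,\cdot)=0,\qquad u_0^{\rm c}=u_0^{\rm n}=0 .
\]

Extend $u$ to both ends by Lemma \ref{ode}, with vanishing zeroth modes. The extension is non-constant, square-integrable, and has finite Dirichlet integral. By conformal invariance, the non-zero modes of any $v\in H^1(\cP_\ve)$ lie in $H^1$ of the flat half-strips. Hence
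\[
\int_{\cP_\ve}(\nabla u\cdot\nabla v-\lambda uv)\,d\mu=\fa_\ve(\lambda)(u,v)=0 .
\]
So the triangle $\cP_{\alpha^2}$ has a non-constant Neumann eigenfunction for every $\alpha\in(0,1/L_0)$. This contradicts Theorem \ref{HJ}. The proofs of Proposition \ref{nocusp} and Theorem \ref{main} are complete.\qed

\appendix
\section{Proof of Lemma \ref{branch}}\label{AppA}
\subsection{Existence of a branch}
This step is standard; compare \cite[\S3]{HJ}. Restrict the Dirichlet form of \eqref{quad} to functions whose zeroth mode vanishes for $Y\ge3$ in the cusp. The resulting Lax--Phillips operator has compact resolvent. By Section \ref{coords} and \cite[Chapter VII]{Ka}, its eigenvalues are given by countably many real-analytic functions of $\ell\in(0,\infty)$, with locally analytic eigenfunctions.

An eigenfunction is a cusp form exactly when the left derivative of its zeroth mode vanishes at $Y=3$. This is one linear condition, so a multiple branch carries a cusp form for every $\ell$. On a simple branch the condition is analytic in $\ell$, and so holds either always or countably often. Distinct branches meet countably often. If Proposition \ref{nocusp} fails, some branch $\lambda(\ell)$ therefore carries a cusp form $u$ for every $\ell$. We take $u$ real with $\|u\|=1$.

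\subsection{A differential inequality}
In the neck put $R=\ell\cot\ell Y$, so that $q:=q_\ve=R^2+\ell^2$. The area element is $dX\,dR$, and $|\nabla u|^2=qu_R^2+q^{-1}u_X^2$. Let $S=\{0\le R\le R_0\}$ with $R_0$ small and fixed. Since $R$ is analytic in $\ve$ at $\ve=0$, we may identify the complements of $S$ as in Section \ref{coords}, using the coordinates $(X,R)$ near the cut. Away from the crossings, first-order perturbation theory gives
\begin{equation}\label{HF}
\frac{d\lambda}{d(\ell^2)}=\int_S(u_R^2-q^{-2}u_X^2)\,d\mu+O\Big(\int_{S^c}(|\nabla u|^2+\lambda u^2)\,d\mu\Big).
\end{equation}

The $n$th mode $f$ of $u$ satisfies $-f_{YY}+k^2f=\lambda qf$, with $k=\pi n$. Let $\psi$ be $q^{-1/2}=\ell^{-1}\sin\ell Y$ multiplied by a cutoff that is $1$ on $S$ and vanishes for $R\ge2R_0$. Then $q\psi^2\le1$ and $\psi_Y\ll1$. Testing against $\psi^2f$ gives
\[
k^2\int\psi^2f^2dY\le\int(\lambda q\psi^2+\psi_Y^2)f^2dY .
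\]
Sum over $n\ge1$, and use $\sum_{n\ge1}\int f^2dY\le\iint u_X^2\,dX\,dY\le\lambda$. This gives $\int_Sq^{-2}u_X^2\,d\mu\ll\lambda(1+\lambda)$.

By \eqref{HF}, the function $(1+\lambda)^{-1}-C\ell^2$ is then non-increasing for small $\ell$, for some constant $C$. If its limit at $0$ is positive, the lemma is proved. Otherwise $\Lambda:=\ell^2\lambda\gg1$ for small $\ell$. It remains to exclude this.

\subsection{Exclusion of unbounded branches}
Suppose that $\Lambda\gg1$. Put $\vartheta=\frac\pi2-\ell Y$, so that $\ell^2/q=\cos^2\vartheta$. For a small fixed $\delta>0$, let $S_\delta=\{\vartheta\le\delta\}$ and
\[
\mathcal D=\int_{S_\delta^c}(|\nabla u|^2+\lambda u^2)\,d\mu .
\]
Test the eigenvalue equation against $\chi^2u$, where $\chi$ is a cutoff in $\vartheta$ that vanishes on $S_{\delta/2}$ and is $1$ off $S_\delta$. Since $|\nabla\vartheta|\le1$, this gives $\mathcal D\ll_\delta\int_{S_{\delta/2}^c}|\nabla u|^2d\mu$.

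Now multiply \eqref{HF} by $\ell^2$ and add $\lambda=\int|\nabla u|^2d\mu$. The resulting integrand on $S$ is at least $\sin^2\vartheta\,|\nabla u|^2$, and the error is $O(\ell^2\mathcal D)$. So for small $\ell$,
\begin{equation}\label{mono}
\frac{d\Lambda}{d(\ell^2)}\gg_\delta\mathcal D>0 .
\end{equation}
Thus $\Lambda$ decreases to a limit $\Lambda_0>0$ as $\ell\to0$, and $\gamma:=\Lambda-\Lambda_0$ is positive. Choose $\delta$ such that, for small $\ell$, every $k=\pi n$ with $k^2>\Lambda_0$ satisfies $k^2>\Lambda\sec^22\delta$.

The modes solve $f_{YY}+(\Lambda\sec^2\vartheta-k^2)f=0$, with $f_Y=0$ at $\vartheta=0$. If $k^2>\Lambda_0$, then $f^2$ increases with $\vartheta$ on $[0,2\delta]$, and so $\int_0^\delta f^2d\vartheta\le\int_\delta^{2\delta}f^2d\vartheta$. If $k^2\le\Lambda_0$, then
\[
e=f_Y^2+(\Lambda\sec^2\vartheta-k^2)f^2
\]
increases with $\vartheta$, and $f^2\le e/(\gamma+\Lambda_0\vartheta^2)$. Hence $\int_0^\delta f^2d\vartheta\ll\gamma^{-1/2}\int_\delta^{2\delta}e\,d\vartheta$.

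Summing over all modes gives $\lambda\int_{S_\delta}u^2d\mu\ll\gamma^{-1/2}\mathcal D$, and therefore $\lambda\ll\gamma^{-1/2}\mathcal D$. By \eqref{mono}, $d\gamma/d(\ell^2)\gg\gamma^{1/2}\ell^{-2}$, that is, $d\sqrt\gamma/d\log\ell\gg1$. This is impossible for a positive function as $\log\ell\to-\infty$.\qed

\section{Proof of Corollary \ref{cor}}
We use the smoothing and contour shift of \cite[Appendix C]{Ed}. For $2<U<M$, they show that the error in Corollary \ref{cor} is
\[
\ll\frac{M\log M}U+\sqrt M\int_\RR\frac{|L_k(|E|^2,\frac12+it)|}{1+|t|}\min\Big(1,\frac U{1+|t|}\Big)^2dt .
\]
By Theorem \ref{thm1} and the Cauchy--Schwarz inequality,
\[
\int_T^{2T}|L_k(|E|^2,\hf+it)|\,\frac{dt}t\ll T^{1/2}\log T\qquad(T\ge2).
\]
Summing over dyadic ranges, the second term above is $O(\sqrt{MU}\log U)$. Take $U=M^{1/3}$.\qed

\end{document}
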